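\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{{\sf g}}
\newcommand{\sG}{{\sf G}}
\newcommand{\sK}{{\sf K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wtd}[1]{\widetilde{#1}}

\begin{document}

\title[Saturation and the Kronecker Cone]{Saturation, $\g$-Vector Polytopes, and the Kronecker Cone}
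\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kronecker coefficients $g_{\mu,\nu}^\lambda$ in which $\lambda$ has at most $m$ parts and $\mu,\nu$ have at most $l$ parts.
For fixed $m$ we prove saturation up to a polynomial factor: if some multiple of a triple has a nonzero coefficient, then so does a multiple by at most $l^{O(m)}$. The exponent has the optimal order.
Whether such a multiple exists is read off, by linear algebra, from the faces of codimension at most $\binom m2$ of Fei's $\g$-vector cone.
For every fixed $m$ this gives a deterministic polynomial time test, with the parts written in binary.
Finally, for any $m\le l$ the Kronecker cone is defined by inequalities with integer coefficients of size $2^{O(\sqrt l)}$, and this is sharp for $m\geq\sqrt l$.
\end{abstract}

\maketitle

\section*{Introduction}
In \cite{F1,F2} Fei found a cluster structure on the semi-invariant ring of the $l$-flagged $m$-arrow Kronecker quiver.
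It yields an explicit polyhedral cone $\sG$ with a grading map $\pi$.
The Kronecker coefficient $g(p):=g_{\mu,\nu}^\lambda$ of a triple $p=(\mu,\nu,\lambda)$ is then an alternating sum of the numbers of lattice points in at most $m!$ fibres of $\pi$.

For Littlewood--Richardson coefficients one polytope suffices, and much more is known.
They are saturated \cite{KT}, their non-vanishing is a linear program \cite{MNS}, and their cone is cut out by Horn's inequalities, whose coefficients are $0$ and $\pm1$.
An alternating sum gives no immediate access to statements of this kind, because its terms may cancel exactly.

We prove that all three statements have counterparts for Kronecker coefficients.
When $m$ is fixed, each loses only a polynomial in $l$.
Throughout, $2\le m\le l$, the partition $\lambda$ has at most $m$ parts, and $\mu,\nu$ have at most $l$ parts.
The {\em Kronecker cone} $\sK$ is spanned by the triples with $g(p)>0$. Put
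$$\kappa:=\binom{2l+m}{m}\quad\text{and}\quad L:=l^2m\,\kappa^2 .$$

\begin{theorem}[=Theorem \ref{T:sat}] Suppose that $g(Np)>0$ for some $N\geq 1$. Then this holds for some $N\le L$.
Moreover, there is an integer $e(p)\le\kappa$ such that for all $N\geq L^2$ we have $g(Np)>0$ if and only if $e(p)$ divides $N$.
\end{theorem}
\noindent These bounds do not depend on the sizes of the parts.
For fixed $m$ the first $N$ with $g(Np)>0$ can be of order $l^{\lfloor m/6\rfloor}$ (Proposition \ref{P:satlow}).

Next we determine when the alternating sum cancels along a whole ray.
In Definition \ref{D:module} we attach to $p$ a graded module $\cA(p)$.
It has one generator $[F]$ for each face $F$ of $\sG$ met by the fibre $\pi^{-1}(p)$, and its relations express Stokes' formula.
Let $\gamma$ be the product of the $\binom m2$ positive roots of $\GL_m$.

\begin{theorem}[=Theorems \ref{T:crit} and \ref{T:alg}] A triple of partitions $p$ lies in $\sK$ if and only if $\gamma[\sG]\neq0$ in $\cA(p)$.
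For $p$ of bit length $b$, this can be decided deterministically in time $l^{O(m^2)}b^{O(1)}$.
\end{theorem}
\noindent The test looks at a single fibre and counts no lattice points.
Our last result is of interest for unbounded $m$ as well.

\begin{theorem}[=Theorem \ref{T:size} and Proposition \ref{P:sizelow}] The cone $\sK$ is defined by linear inequalities with integer coefficients bounded both by $l^{O(m)}$ and by $2^{O(\sqrt l)}$.
If $m\geq\sqrt l$, then every such system has a coefficient of size $2^{\Omega(\sqrt l)}$.
\end{theorem}

Let us compare with earlier work.
Mulmuley \cite{Mu} proposed that Kronecker coefficients become saturated after a polynomially bounded stretching.
A stronger form of his hypothesis was refuted in \cite{BOR}.
Our first theorem gives such a polynomial bound whenever one of the three partitions has bounded length.
For unrestricted triples, positivity is NP-hard \cite{IMW}, while membership in $\sK$ lies in $\mathrm{NP}\cap\mathrm{coNP}$ \cite{BCMW}.
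Tensor scaling \cite{BFG} tests membership up to an error $\varepsilon$ in time polynomial in $1/\varepsilon$.
The exact descriptions and algorithms of \cite{Kl,Re,VW,BDR,BCL} go through lists of inequalities.
The bound on their coefficients used in \cite{BCMW} is exponential in $l$, and for moment polytopes of special tensors exponentially small gaps do occur \cite{FR}.
Recently a polyhedral formula for the format $n\times2\times2$ was given in \cite{FX}, and a positive rule for $m=2$ in \cite{GF}.

We do not obtain a positive rule for $m\geq 3$, nor a polynomial time test for the positivity of an individual coefficient.

The paper is arranged as follows.
Section \ref{S:basic} collects two known lemmas, and Section \ref{S:sat} proves the saturation theorem.
In Section \ref{S:module} we recall the results of \cite{F2} and define $\cA(p)$.
The criterion and the algorithm are proved in Section \ref{S:crit}, where Lemma \ref{L:vanish} is the main step.
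Section \ref{S:size} treats the size of the inequalities.

\subsection*{Notations and Conventions}
We work over $\C$. Groups act on varieties from the right, and on functions by $(hf)(x)=f(xh)$.
We set $r:=2l+m$ and view triples as vectors in $\Z^r$, the weight lattice of $T:=(\C^*)^r$.
We put $g(p)=0$ unless $p$ is a triple of partitions of the same size.
The irreducible module of highest weight $p$ is $V_p$. As a variety it carries the right action $v\cdot h:=h^{-1}v$.

\part{Saturation}
\section{Basic Objects} \label{S:basic}
The group $\wtd G:=\GL_l\times\GL_l\times\GL_m$ acts on $W:=\C^l\otimes\C^l\otimes\C^m$.
Its diagonal torus is $T$, and the coordinate $w_{ijk}$ has weight $(e_i,e_j,e_k)$.
Let $\wtd U\subset \wtd G$ be the upper unitriangular subgroup.
The algebra $\cK:=\C[W]^{\wtd U}$ is a finitely generated domain, and $\dim\cK_p=g(p)$ by Schur--Weyl duality.
So the triples with $g(p)>0$ form a finitely generated monoid.
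The cone $\sK$ is rational polyhedral, and $p\in\Z^r$ lies in it exactly when $g(Np)>0$ for some $N\geq1$.

For an affine $T$-variety $X$ and $\theta\in\R^r$, let $X_\theta$ be the common zero set of all functions of weights $q$ with $\langle\theta,q\rangle<0$.
It depends only on the signs of $\theta$ on the weights of a set of generators, so there are finitely many such sets.
If $\theta$ is integral, then $X_\theta$ consists of the points $x$ for which $\lim_{t\to0}x\theta(t)$ exists.
The next lemma is a standard form of the Hilbert--Mumford criterion (cf.\ \cite{BS,Re}).

\begin{lemma} \label{L:HM}
Let a connected reductive group $G$ with Borel subgroup $TU$ act on an irreducible affine variety $X$.
\begin{enumerate}
\item If $X_\theta U$ is dense in $X$, then $\langle\theta,q\rangle\geq0$ for every weight $q$ of $\C[X]^U$.
\item Let $p$ be dominant with $\C[X]^U_{Np}=0$ for all $N\geq1$. Then there is an integral $\theta$ such that $\langle\theta,p\rangle<0$ and $X_\theta U$ is dense in $X$.
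\end{enumerate}
\end{lemma}

\begin{proof} (1) A $U$-invariant function whose weight is negative on $\theta$ vanishes on $X_\theta U$.

(2) Let $v\in V_p$ be a highest weight vector.
If $F$ is a $G$-invariant function on $X\times V_p$ of degree $N\geq1$ in the second factor, then $F(-,v)\in\C[X]^U_{Np}=0$.
Hence for each $x$ the orbit closure of $(x,v)$ meets $X\times\{0\}$.
By \cite[Theorem 1.4]{Ke}, some one-parameter subgroup $\tau$ takes $(x,v)$ to a limit in $X\times\{0\}$.
This remains true if $\tau$ is conjugated by an element of its parabolic subgroup, which shares a maximal torus with $TU$.
So we may assume $\tau=u^{-1}\theta u$ with $u\in U$ and $\theta$ in $T$.
Then $x\in X_\theta U$, and $v\cdot\theta(t)=t^{-\langle\theta,p\rangle}v$ tends to $0$.
Thus finitely many sets $X_\theta U$ with $\langle\theta,p\rangle<0$ cover $X$, and one of them is dense.
\end{proof}

Our lower bounds come from certain faces of $\sK$ studied by Klyachko \cite{Kl} and Manivel \cite{Ma}.
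Let $a\in\R^n$ and $c\in\R^{n'}$ be strictly decreasing, where $n'\le m$ and $nn'\le l$.
Divide the pairs $(i,k)$ into the {\em level sets} $E$ of $a_i+c_k$, and order these by decreasing value $h_E$.
Cut a partition $\nu$ with at most $nn'$ parts into consecutive pieces $\nu^E$ of lengths $|E|$.

\begin{lemma} \label{L:top}
Let $\mu\in\Z^n$ and $\lambda\in\Z^{n'}$. If $g(\mu,\nu,\lambda)>0$, then
\begin{equation} \label{eq:basic} \langle a,\mu\rangle+\langle c,\lambda\rangle\le\sum_E h_E|\nu^E|. \end{equation}
If equality holds in \eqref{eq:basic}, then $g(\mu,\nu,\lambda)$ is the coefficient of $\xi^\mu z^\lambda$ in the product of Schur polynomials
\begin{equation} \label{eq:schur} \prod_E s_{\nu^E}\big(\xi_iz_k:(i,k)\in E\big). \end{equation}
\end{lemma}

\begin{proof} The number $g(\mu,\nu,\lambda)$ is the dimension of the space of highest weight vectors of weight $(\mu,\lambda)$ in the Schur module $S_\nu(\C^n\otimes\C^{n'})$.
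The largest eigenvalue of the diagonal element $(a,c)\in\mathfrak{gl}_n\oplus\mathfrak{gl}_{n'}$ on this module is the right side of \eqref{eq:basic}.
Its eigenspace is $\bigotimes_ES_{\nu^E}(\C^E)$.
The raising operators strictly increase eigenvalues, so they annihilate this eigenspace.
\end{proof}

\section{Stretched Kronecker Coefficients} \label{S:sat}
\subsection{The upper bound}
Fix a nonzero $p\in\sK\cap\Z^r$ and let $S:=\bigoplus_{N\geq0}\cK_{Np}$.
We use the known fact that $g(Np)$ is a quasi-polynomial in $N$ for all $N\geq1$, and not only for large $N$ (\cite{MS}; see also \cite{Mu,Ma}).
The task is to bound the orders of the roots of unity that occur in it.

\begin{lemma} \label{L:torsion}
If $\Lambda\subseteq\Z^r$ is spanned by some of the vectors $(e_i,e_j,e_k)$, then the torsion subgroup of $\Z^r/\Lambda$ has order at most $\kappa$.
\end{lemma}

\begin{proof} The order divides a nonzero minor of the matrix formed by these vectors.
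Suppose that the minor uses $m'$ of the last $m$ coordinates, so that its size is at most $2l+m'$.
Its Laplace expansion along those coordinates has at most $\binom{2l+m'}{m'}\le\kappa$ terms.
Each term is a minor of a matrix of unit vectors times a minor of the incidence matrix of a bipartite graph. Both factors are $0$ or $\pm1$.
\end{proof}

\begin{lemma} \label{L:period}
Let $q>\kappa$. The homogeneous elements of $S$ whose degree is not divisible by $q$ have no common zero in $\Spec S$ except the vertex.
\end{lemma}

\begin{proof} Let $v\in V_p$ be a highest weight vector, and let $Z$ be the closure of its orbit.
Since $\C[Z]=\bigoplus_NV_{Np}^*$, evaluation at $v$ identifies $\C[W\times Z]^{\wtd G}$ with $S$.
A common zero is fixed by a primitive $q$-th root of unity $\zeta$, acting by scaling on $Z$.
Suppose that it is not the vertex.
The closed orbit above it then contains a point $(w,v)$, and $(w,v)h=(w,\zeta v)$ for some $h\in\wtd G$.
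The semisimple part of $h$ satisfies the same equation.
Conjugating inside the parabolic subgroup that fixes the line $\C v$, we may assume that $h\in T$.

Let $\Lambda$ be spanned by the weights of the nonzero coordinates of $w$.
The characters in $\Lambda$ are trivial on $h$, whereas the character $p$ takes the value $\zeta^{-1}$.
Some $f\in\cK_{Np}$ with $N\geq 1$ is nonzero at $w$, so $Np\in\Lambda$.
Thus $p$ has finite order in $\Z^r/\Lambda$, and this order is a multiple of $q$. This contradicts Lemma \ref{L:torsion}.
\end{proof}

\begin{theorem} \label{T:sat}
Let $p\in\sK\cap\Z^r$, and let $e(p)$ be the greatest common divisor of all $N\geq 1$ with $g(Np)>0$. Then $e(p)\le\kappa$, and
\begin{enumerate}
\item $g(N_0p)>0$ for some $1\le N_0\le L$;
\item $g(Np)>0$ for every multiple $N\geq L^2$ of $e(p)$.
\end{enumerate}
\end{theorem}

\begin{proof} We may assume $p\ne0$. Lemma \ref{L:period} gives $e(p)\le\kappa$ at once.
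It also shows that for $q>\kappa$, the ring $S$ is finite over a subalgebra generated by finitely many elements of degrees not divisible by $q$.
So the Hilbert series of $S$ has no pole at a primitive $q$-th root of unity. Therefore
$$g(Np)=\sum_\zeta c_\zeta(N)\zeta^N\qquad(N\geq1),$$
where $\zeta$ runs over the roots of unity of order at most $\kappa$, and each $c_\zeta$ is a polynomial.
There are at most $\kappa^2$ such roots, and $\deg c_\zeta<\dim W=l^2m$.
Hence along any arithmetic progression $g(Np)$ satisfies a linear recurrence of order at most $L$.
If its first $L$ terms vanish, then all of them do. This proves (1).

For (2), write $N=a+jN_0$ with $1\le a\le N_0$. Then $e(p)$ divides $a$, and $j\geq L-1$.
The monoid $\{N':g(N'p)>0\}$ contains all large multiples of $e(p)$, so the sequence $g((a+iN_0)p)$, $i\geq 0$, is not identically zero.
It is therefore positive for some $i\le L-1$. Adding $(j-i)N_0p$ gives $g(Np)>0$.
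\end{proof}

\subsection{The lower bound}
\begin{proposition} \label{P:satlow}
For each $m\geq6$ there is $C_m>0$ with the following property. For all large $l$ there are a triple $p$ and an integer $e\geq C_m\,l^{\lfloor m/6\rfloor}$ such that $g(Np)=1$ if $e\mid N$ and $g(Np)=0$ otherwise.
\end{proposition}

\begin{proof} Let $t=\lfloor m/6\rfloor$, and let $q_1,\dots,q_t$ be positive integers.
Choose real numbers $x_j,y_j,u_j,v_j,w_j$ $(1\le j\le t)$ that are linearly independent over $\Q$.
We apply Lemma \ref{L:top} to the vectors $a$ and $c$ with entries
\begin{align*}
a:&\quad ix_j,\ \ ix_j+y_j\quad(1\le i\le q_j+1),\\
c:&\quad u_j,\ u_j+x_j;\quad v_j,\ v_j+x_j;\quad w_j,\ w_j+y_j,
\end{align*}
and index the variables $\xi$ and $z$ by these entries.
Every level set has at most two elements. We regard those with two elements as edges between entries of $a$, of type $u$, $v$ or $w$.

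Let $Z_j$ be the following oriented cycle.
It runs from $x_j$ to $(q_j+1)x_j$ along $u$-edges, crosses a $w$-edge, runs down to $x_j+y_j$ along $v$-edges, and returns by a $w$-edge.
For an edge $E$ of $Z_j$, let $M_E$ be the monomial $\xi_iz_k$ at its head divided by the one at its tail. Then
$$\prod_{E\in Z_j}M_E=Y_j^{q_j},\qquad\text{where } Y_j:=\frac{z_{u_j}\,z_{v_j+x_j}}{z_{u_j+x_j}\,z_{v_j}}.$$
Choose $\nu$ so that the two parts of $\nu^E$ differ by one on the edges of these cycles, and every other piece is constant.
For $N\nu$ the product \eqref{eq:schur} is
$$M_0^N\prod_j\prod_{E\in Z_j}(1+M_E+\dots+M_E^N)$$
with a fixed monomial $M_0$. Define $\mu$ and $\lambda$ by $\xi^\mu z^\lambda=M_0\prod_jY_j$, and let $p=(\mu,\nu,\lambda)$.
Equality holds in \eqref{eq:basic}, so $g(Np)$ counts the solutions of $\prod M_E^{k_E}=\prod Y_j^N$ in integers $0\le k_E\le N$.
The variables $\xi$ force $k_E$ to be constant on each cycle, and the variables $z$ force its value on $Z_j$ to be $N/q_j$.
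So the assertion on $g(Np)$ holds with $e=\operatorname{lcm}(q_1,\dots,q_t)$. In particular $\mu$ and $\lambda$ are partitions.

The construction needs $12t\sum_j(q_j+1)\le l$. The numbers $q_j=1+j\,t!\,b$ are pairwise coprime, and it remains to take the integer $b$ as large as this allows.
\end{proof}

\part{The Kronecker Cone}
\section{The Face Module of the $\g$-Vector Cone} \label{S:module}
\subsection{Recap of the cluster model}
Let $U_l\subset\GL_l$ and $U\subset\GL_m$ be the upper unitriangular subgroups.
The semi-invariant ring of the flagged Kronecker quiver is $R:=\C[W]^{U_l\times U_l}$ \cite{F1}.
The group $G:=(\C^*)^{2l}\times\GL_m$, with maximal torus $T$, acts on $X:=\Spec R$, and $R^U=\cK$.
Let $\Phi\subset\Z^r$ be the set of positive roots of $\GL_m$, and $d:=|\Phi|=\binom m2$.
If the $\lambda$-component of $q\in\Z^r$ is weakly decreasing, then Weyl's character formula gives
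\begin{equation} \label{eq:weyl} g(q)=\sum_{J\subseteq\Phi}(-1)^{|J|}\dim R_{q+\alpha_J},\qquad\alpha_J:=\sum_{\alpha\in J}\alpha. \end{equation}
We need the following part of the results in \cite{F2}.

\begin{theorem}[{\cite[Theorems 0.1, 0.2 and Section 7.2]{F2}}] \label{T:Fei}
Let $D=\dim R$. There are a $D$-dimensional rational polyhedral cone $\sG\subset\R^D$ and a linear map $\pi:\Z^D\to\Z^r$ with the following properties.
\begin{enumerate}
\item $R$ is a graded subalgebra of $\C[x_1^{\pm1},\dots,x_D^{\pm1}]$, where $x^\g$ has weight $\pi(\g)$.
\item $R$ has a basis $b_\g=x^\g F_\g(y)$ indexed by $\sG\cap\Z^D$. Here the $y_u$ are Laurent monomials of weight zero with linearly independent exponents, and each $F_\g$ is a polynomial with constant term $1$.
\item $\sG$ is given by $O(l^2m)$ inequalities. These and $\pi$ are explicit, and can be written down in time polynomial in $l$.
\end{enumerate}
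\end{theorem}
\noindent The weight spaces of $R$ are finite-dimensional, so $\pi$ is proper on $\sG$.
Let $X_0:=\Spec\C[\sG\cap\Z^D]$. The usual Rees construction degenerates $X$ to $X_0$.

\begin{lemma} \label{L:degen}
There is a flat family $\cX\to\mathbb A^1$ of affine $T$-varieties whose fibre at $0$ is $X_0$ and whose restriction to $\C^*$ is $X\times\C^*$.
\end{lemma}

\begin{proof} Choose an integral linear form $\ell$ that is positive on the exponents of all $y_u$.
The part of $b_\g$ of lowest $\ell$-degree is $x^\g$.
So $b_\g b_{\g'}-b_{\g+\g'}$ is a combination of elements $b_{\g''}$ with $\ell(\g'')>\ell(\g+\g')$.
Hence the free $\C[t]$-module with basis $t^{-\ell(\g)}b_\g$ is a subalgebra of $R[t^{\pm1}]$, and modulo $t$ it is $\C[X_0]$.
It is generated by the elements indexed by generators of $\sG\cap\Z^D$, by descending induction on $\ell$ in each fibre of $\pi$. Let $\cX$ be its spectrum.
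\end{proof}
\noindent We stress that only $T$ acts on this family, and not $\GL_m$.

\subsection{The module $\cA(p)$}
Let $\cS:=\Sym(\Q^r)$ and $\gamma:=\prod_{\alpha\in\Phi}\alpha\in\cS$.
For a face $F$ of $\sG$, let $\Z_F$ be the lattice of integer points in its span.
For a facet $F'$ of $F$, let $n_{F,F'}:\Z_F\to\Z$ be the primitive form that vanishes on $F'$ and is nonnegative on $F$.

\begin{definition} \label{D:module}
The {\em face module} $\cA$ is the graded $\cS$-module with one generator $[F]$ of degree $\operatorname{codim}F$ for each face $F$ of $\sG$, subject to
\begin{equation} \label{eq:rel} \pi(u)\cdot[F]=\sum_{F'}n_{F,F'}(u)\,[F']\qquad(u\in\Z_F), \end{equation}
where $F'$ runs over the facets of $F$.
For $p\in\Z^r$, let $\cA(p)$ be the quotient of $\cA$ by the submodule generated by all $[F]$ with $p\notin\pi(F)$.
\end{definition}

\begin{theorem} \label{T:crit}
Let $p=(\mu,\nu,\lambda)\in\Z^r$ with $\lambda$ weakly decreasing. Then $p\in\sK$ if and only if $\gamma[\sG]\neq0$ in $\cA(p)$.
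\end{theorem}

\begin{example} For $m=2$ there is a single root $\alpha$.
The theorem then says that $p\notin\sK$ in exactly two situations.
Either the fibre polytope of $p$ is empty, or some $u\in\Q^D$ with $\pi(u)=\alpha$ is parallel to every facet of $\sG$ that this polytope meets.
In the second case the polytope can slide along $u$ without changing its shape.
\end{example}

\section{The Criterion and the Algorithm} \label{S:crit}
\subsection{Non-vanishing inside the cone}
\begin{lemma} \label{L:nonvanish} If $p\in\sK$, then $\gamma[\sG]\ne0$ in $\cA(p)$.
\end{lemma}

\begin{proof} Let $\cS$ act on distributions on $\R^r$, a vector acting as the derivative in its direction.
Let $\delta_F$ be the image under $\pi$ of Lebesgue measure on $F$, normalized by $\Z_F$.
By Stokes' formula the $\delta_F$ satisfy \eqref{eq:rel}.
Suppose that $\gamma[\sG]=0$ in $\cA(p)$.
Then $\gamma(\partial)\delta_\sG$ is a combination of derivatives of measures $\delta_F$ with $p\notin\pi(F)$. So it vanishes on a neighbourhood $O$ of $p$.

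For $\rho=(m,\dots,2,1)$ the triple $(\rho,(|\rho|),\rho)$ lies in $\sK$.
Adding a small multiple of it to $p$, we get a rational point $p'\in\sK\cap O$ whose $\lambda$-component is strictly decreasing.
Take a smooth function $\phi\geq0$ with $\phi(p')>0$, compactly supported in the part of $O$ where $\lambda$ is strictly decreasing.
By \eqref{eq:weyl} and Taylor's formula, as $N\to\infty$,
\begin{align*}
\sum_qg(q)\,\phi(q/N)&=\sum_{\g\in\sG\cap\Z^D}\ \sum_{J\subseteq\Phi}(-1)^{|J|}\phi\Big(\frac{\pi(\g)-\alpha_J}N\Big)\\
&=N^{D-d}\Big(\int\gamma(\partial)\phi\ d\delta_\sG+o(1)\Big)=o(N^{D-d}).
\end{align*}

On the other hand, $U$ is unipotent, so the fraction field of $\cK=R^U$ is $\C(X)^U$.
By Rosenlicht's theorem it has transcendence degree at least $D-d$ \cite{PV}.
Choose algebraically independent weight vectors $f_1,\dots,f_{D-d}\in\cK$, and a nonzero $f_0\in\cK_{kp'}$ for some $k\geq1$.
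Let $N$ be a multiple of $k$.
The products $f_0^{N/k}\prod_if_i^{j_i}$ with $0\le j_i\le\varepsilon N$ are linearly independent.
For a small fixed $\varepsilon>0$ their weights $q$ satisfy $\phi(q/N)\geq\phi(p')/2$.
So the sum above is at least a positive constant times $N^{D-d}$, a contradiction.
\end{proof}

\subsection{Vanishing outside the cone}
The converse cannot be read from the measures $\delta_F$, which need not detect the elements of $\cA(p)$.
We use instead the equivariant Chow groups $A^T_*$ with rational coefficients \cite{EG,Br}.
They are $\cS$-modules, with the usual proper push-forward, flat pull-back, localization sequence and Gysin maps.

For an affine $T$-variety $Y$, let $Y^p$ be the open set on which some function of weight $Np$, $N\geq 1$, is nonzero.
Note that $Y^p\cap Y_\theta=\emptyset$ whenever $\langle\theta,p\rangle<0$.
The role of $\gamma$ in the next lemma is modelled on the comparison of quotients by $G$ and by $T$ due to Ellingsrud and Str{\o}mme \cite{ES}.

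\begin{lemma} \label{L:vanish}
If $\lambda$ is weakly decreasing and $p\notin\sK$, then $\gamma[X^p]=0$ in $A^T_*(X^p)$.
\end{lemma}

\begin{proof} By Lemma \ref{L:HM}, there are an integral $\theta$ with $\langle\theta,p\rangle<0$ and an irreducible component $Z$ of $X_\theta$ such that $ZU$ is dense in $X$.
Let $P\subseteq G$ be the parabolic subgroup of those $h$ for which $\theta(t)^{-1}h\theta(t)$ has a limit as $t\to 0$.
It preserves $X_\theta$ and is connected, so it preserves $Z$. Put
$$Y:=P\backslash G\quad\text{and}\quad\wtd X:=\{(x,Ph)\in X\times Y: x\in Zh\}.$$
The projection $\eta:\wtd X\to X$ is proper, and $\rho:\wtd X\to Y$ is a fibre bundle.
Let $\Omega\subseteq Y$ be the closure of $P\backslash PU$.
The variety $\rho^{-1}(\Omega)$ is irreducible and maps onto $X$. Let $k$ be the dimension of the general fibre.
Choose an ample equivariant line bundle $\mathcal L$ on $Y$, and set $\xi:=c_1(\mathcal L)^k\cap[\Omega]\in A^T_*(Y)$.
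The fibres of $\eta$ embed in $Y$, so
\begin{equation} \label{eq:deg} \eta_*\rho^*\xi=c\,[X]\quad\text{with }c>0. \end{equation}

The module $A_*^T(Y)$ is free over $\cS$, and the localization formula \cite{Br} reads $\xi=\sum_y(\xi|_y/e_y)[y]$.
Here $y$ runs over the $T$-fixed points, and $e_y$ is the product of the tangent weights at $y$.
These weights are pairwise non-proportional roots, so $e_y$ divides $\gamma$.
Also $\xi|_y=0$ for $y\notin\Omega$.
Thus $\gamma\xi$ is an $\cS$-linear combination of the fixed points $Pw$ that lie in $\Omega$, where $w$ is a permutation matrix.
By \eqref{eq:deg}, $\gamma[X]$ is an $\cS$-linear combination of the corresponding classes $[Zw]$.

It remains to check that each such $Zw$ misses $X^p$.
Let $V'\subseteq V_p$ be the $P$-stable subspace of vectors that $\theta(t)$ sends to $0$ as $t\to0$.
The highest weight vector $v$ lies in $V'$ and is fixed by $U$.
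So the closed set $\{Ph:v\in V'h\}$ contains $\Omega$.
For $Pw\in\Omega$ it follows that $\theta':=w^{-1}\theta w$ sends $v$ to $0$, that is, $\langle\theta',p\rangle<0$.
Since $Zw\subseteq X_{\theta'}$, we are done.
\end{proof}

The lemma used $\GL_m$, but its conclusion involves only $T$. It therefore survives the degeneration.

\begin{proof}[Proof of Theorem \ref{T:crit}]
By Lemma \ref{L:nonvanish}, we need only show that $\gamma[\sG]=0$ in $\cA(p)$ when $p\notin\sK$.
Weight vectors on $X_0$ lift to $\cX$.
So the fibre of $\cX^p$ over $0$ is $X_0^p$, with complement $X^p\times\C^*$. Write $i$ for the inclusion of this fibre.
By Lemma \ref{L:vanish} and the localization sequence, $\gamma[\cX^p]=i_*\beta$ for some class $\beta$.
The fibre is the divisor of the invariant function $t$, so its normal bundle is equivariantly trivial. Hence
$$\gamma[X_0^p]=i^*\big(\gamma[\cX^p]\big)=i^*i_*\beta=0.$$

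By \cite[Theorem 2.1]{Br}, an equivariant Chow group for a torus is generated by the invariant subvarieties $V$, and its relations are $\chi\cdot[V]=[\operatorname{div}f]$ for rational eigenfunctions $f$ on $V$ of weight $\chi$.
For the big torus of $X_0$ the invariant subvarieties are $V(F)=\Spec\C[F\cap\Z^D]$, and the eigenfunctions are multiples of $x^u$ with $u\in\Z_F$.
Passing from the big torus to $T$ extends scalars along $\pi$. Thus $A^T_*(X_0)=\cA$.
The complement of $X_0^p$ is the union of the $V(F)$ with $p\notin\pi(F)$.
So $A^T_*(X_0^p)=\cA(p)$, and $[X_0^p]$ corresponds to $[\sG]$.
\end{proof}

\subsection{The algorithm}
\begin{theorem} \label{T:alg}
Given a triple of partitions $p$ of bit length $b$, one can decide deterministically in time $l^{O(m^2)}b^{O(1)}$ whether $p\in\sK$, or equivalently whether $g(Np)>0$ for some $1\le N\le L$.
\end{theorem}

\begin{proof} The element $\gamma[\sG]$ has degree $d$, so only the faces of codimension at most $d$ matter.
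Each of them is obtained by making at most $d$ of the inequalities of $\sG$ tight. There are $l^{O(d)}$ such choices.
For each one, linear programming finds all the inequalities that become tight.
This lists the faces with their spans and inclusions.
Hermite normal forms then give bases of the lattices $\Z_F$ and the forms $n_{F,F'}$.
For each face, one more linear program decides whether $p\in\pi(F)$.

The degree $d$ part of $\cA(p)$ is spanned by the surviving generators multiplied by monomials of $\cS$ of complementary degree.
Its relations are the monomial multiples of \eqref{eq:rel}, with $u$ in a basis of $\Z_F$ and the other generators set to zero.
This presentation has size $l^{O(d)}$, and Gaussian elimination decides whether $\gamma[\sG]$ vanishes.
Now apply Theorems \ref{T:crit} and \ref{T:sat}.
\end{proof}

\section{The Size of the Inequalities} \label{S:size}
\subsection{The upper bound}
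\begin{theorem} \label{T:size}
Let $s:=\min(m,\lfloor\sqrt{3l}\rfloor)$. Inside the subspace $|\mu|=|\nu|=|\lambda|$, the cone $\sK$ is defined by inequalities with integer coefficients of absolute value at most $(1200\,l/s^2)^{4s}$.
\end{theorem}
\noindent The function $(1200\,l/s^2)^s$ increases for $1\le s\le\sqrt{3l}$. So the bound is both $l^{O(m)}$ and $2^{O(\sqrt l)}$.

Let $\theta\in\R^r$ be such that $W_\theta\wtd U$ is dense in $W$.
We relabel the coordinates in each factor so that the three components $a,b,c$ of $\theta$ are weakly increasing.
A {\em corner} is a minimal element, in the product order, of the set $\{(i,j,k):a_i+b_j+c_k\geq0\}$.
The next lemma is a dimension count of the kind that underlies the trace condition in \cite{Re,VW}.

\begin{lemma} \label{L:corner} The product of the two smallest indices of a corner is at most $3l$.
\end{lemma}

\begin{proof} For a corner $(i,j,k)$, the $ijk-1$ coordinates strictly below it vanish on $W_\theta$.
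They define a subspace $W'$ such that $W'\wtd G$ is dense in $W$.
This subspace is preserved by the stabilizer of the three partial flags formed by the first $i$, $j$ and $k$ coordinates.
The stabilizer has codimension at most $(l-1)(i+j+k)$ in $\wtd G$.
Hence $ijk-1\le(l-1)(i+j+k)$, and so $ijk\le3l\max(i,j,k)$.
\end{proof}

Let $\mathsf C$ be the cone of triples $(a',b',c')$ of weakly increasing vectors such that $a'_1=b'_1=0$ and $a'_i+b'_j+c'_k\geq0$ at each corner. It is pointed.

\begin{lemma} \label{L:ray} Each extreme ray of $\mathsf C$ contains a nonzero integer vector with entries of absolute value at most $12lK$, where $K:=(1200\,l/s^2)^{3s}$.
\end{lemma}

\begin{proof} Call a variable a {\em hub} if its index is at most $s$. There are $h=3s$ hubs.
By Lemma \ref{L:corner} every corner involves a hub.
So each constraint defining $\mathsf C$ has at most two non-hub variables, with coefficients $\pm1$.
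The ray spans the solution space of its tight constraints.
If all hubs vanish on it, then these equations take the form $x=\pm y$ or $x=0$, and the ray contains a vector with entries $0,\pm1$.
We therefore assume that its hub part is nonzero.

Step 1. We pass to a smaller system.
The span of the tight equations contains the $(h-1)$-dimensional space of forms in the hubs that vanish on the ray.
Choose a minimal set of tight equations with this property, say $n+h-1$ of them. They are linearly independent.
Their non-hub columns have rank $n$. Keep $n$ independent ones and discard the others.
With the hub columns they form a matrix $M$ of full row rank.
Its kernel is a line, whose hub part is proportional to that of the ray.

By minimality, every row occurs in some linear combination that vanishes on the kept columns.
Hence the number $\deg v$ of nonzero entries in a kept column $v$ is at least $2$.
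Call a row {\em short} if it has fewer than two nonzero entries in the kept columns. Counting these entries gives
\begin{equation} \label{eq:excess} \#\{\text{short rows}\}+\sum_{v\text{ kept}}(\deg v-2)\le 2(n+h-1)-2n<2h. \end{equation}

Step 2. We bound the hub part by Cramer's rule.
An $n\times n$ submatrix of the kept columns is the incidence matrix of a signed graph with half-edges.
If it is nonsingular, then its cycles are disjoint, each cycle gives a nonsingular square block, and the determinant is $\pm2^{\#\text{cycles}}$ \cite{Za}.
Each of these cycles passes through a column with $\deg v\geq3$.
Otherwise the rows of its block could not occur in a combination vanishing on the kept columns.
So by \eqref{eq:excess} the determinant is at most $4^h$ in absolute value.

For a hub $u$, let $d_u$ be the number of nonzero entries in its column of $M$, or $1$ if there are none.
Consider the maximal minors of $M$ that omit one hub column.
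Expanding along the remaining hub columns, we see that they are at most $4^h\prod_ud_u$ in absolute value.

Step 3. We estimate $\sum_ud_u\ind(u)^2$, where $\ind(u)$ is the index of the hub $u$.
Empty columns contribute at most $hs^2$, and short rows at most $6hs^2$.
Any other row containing a hub is a corner with indices $x\le s<y\le z$.
It contributes $x^2\le\min(s,3l/y)^2$, which we charge to its variable of index $y$.
We have
$$\sum_{y\geq1}\min(s,3l/y)^2\le\int_0^\infty\min(s,3l/y)^2\,dy=6ls .$$
There are at most three variables of each index, so by \eqref{eq:excess} the charges total at most $36ls+2hs^2$.
As $s^2\le3l$, the whole sum is at most $36ls+9hs^2\le39lh$.
Since $\prod_u\ind(u)^2=(s!)^6\geq(s/e)^{2h}$, the inequality of the means gives
$$4^h\prod_ud_u\le(156e^2\,l/s^2)^h\le K.$$

Step 4. By Steps 2 and 3, the ray contains a vector whose hub entries are even integers of absolute value at most $2K$.
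Its other entries are uniquely determined by tight equations $\pm x\pm y=\beta$ or $\pm x=\beta$, where each $\beta$ is even and $|\beta|\le4K$.
So each of these variables is joined, by a path of equations, to a one-variable equation or to a cycle that determines it.
The path and the cycle use at most $r$ equations.
Hence the variable is an integer of absolute value at most $4Kr\le12lK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:size}]
The dominance inequalities have coefficients $0,\pm1$.
So it suffices to separate from $\sK$ each dominant integer point $p\notin\sK$ with $|\mu|=|\nu|=|\lambda|$.
Lemma \ref{L:HM}(2), applied to $\wtd G$ and $W$, gives $\theta$ as above with $\langle\theta,p\rangle<0$.
After adding to $a,b,c$ three constants with sum zero, we have $\theta\in\mathsf C$.
Hence $\langle\theta',p\rangle<0$ for a generator $\theta'$ of some extreme ray of $\mathsf C$.
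By the definition of $\mathsf C$ we have $W_{\theta'}\supseteq W_\theta$, so $\theta'$ is nonnegative on $\sK$ by Lemma \ref{L:HM}(1).
We conclude by Lemma \ref{L:ray}, since $12l\le(1200\,l/s^2)^s$.
\end{proof}

\subsection{The lower bound}
\begin{proposition} \label{P:sizelow}
Suppose that $n:=\min(m,\lfloor\sqrt l\rfloor)\geq3$. Every system of integer inequalities defining $\sK$ has a coefficient of absolute value at least $2^{n-3}$.
\end{proposition}

\begin{proof} Let $\sK'$ be the face of $\sK$ on which $\mu$ and $\lambda$ have at most $n$ parts.
Take $a=c=(2^{n-2},\dots,4,2,1,0)$ in Lemma \ref{L:top}, and let $F\subseteq\sK'$ be the face on which \eqref{eq:basic} is an equality.
It does not contain $((1,1),(2),(1,1))$, so $F\ne\sK'$.
Hence some inequality $\theta$ of the system vanishes on $F$ but not on $\sK'$.

Write $A(a_i)$ and $C(c_k)$ for the coefficients of $\mu_i$ and $\lambda_k$ in $\theta$.
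Given a level set $E$, choose $\nu$ with $\nu^E=(b+1,b,\dots,b)$ and all other pieces constant.
Then \eqref{eq:schur} is a monomial times $\sum_{(i,k)\in E}\xi_iz_k$.
So $A(a_i)+C(c_k)$ is constant on $E$. In particular,
$$A(x)+C(0)=A(0)+C(x)\quad\text{and}\quad A(x)+C(x)=A(2x)+C(0)$$
whenever the arguments are entries of $a$.
It follows that $A(x)-A(0)=C(x)-C(0)=\rho x$ for an integer $\rho$.

If $\rho=0$, then on $\sK'$ the form $\theta$ depends only on $\nu$.
Every partition $\nu$ with at most $n^2$ parts occurs in $F$, so $\theta$ would vanish on $\sK'$.
Thus $\rho\neq0$ and $|A(2^{n-2})-A(0)|\geq2^{n-2}$.
\end{proof}

\end{document}
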